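\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Nonexistence and instability of the linearization for
multi-dimensional scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first-order dependence of entropy solutions on their initial data is
studied. In one space dimension and for a convex flux, difference quotients
converge to a measure, governed by a linear conservation equation with
discontinuous coefficient. This is shown to fail for every genuinely
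multidimensional flux: for some small smooth datum and some smooth
perturbation, the quotients have no limit in the sense of distributions.
Among fluxes with nonvanishing second derivative, linearization is therefore
possible at all data exactly when the flux is one-dimensional. Where the
derivative does exist, it can depend discontinuously on the datum, and this
already happens at the interaction of two planar shocks.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $u$ be the entropy solution \cite{K} of
\begin{equation}\label{cl}
 \partial_tu+\diver f(u)=0\quad\mbox{in }(0,\infty)\times\R^N,
 \qquad u(0,\cdot)=u^0,
\end{equation}
where $f\in C^\infty(\R,\R^N)$, and let $u_\eps$ be the solution with datum
$u^0+\eps v^0$. The quotient $\mu_\eps=(u_\eps-u)/\eps$ satisfies
\begin{equation}\label{secant}
 \partial_t\mu_\eps+\diver(a_\eps\mu_\eps)=0,\qquad
 a_\eps=\int_0^1f'\bigl(u+\lambda(u_\eps-u)\bigr)\,d\lambda,
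\end{equation}
and is bounded in $L^1(\R^N)$ by $\|v^0\|_{L^1}$. One expects it to converge
to a measure solving, in some sense,
\begin{equation}\label{lin}
 \partial_t\mu+\diver(a\mu)=0,\qquad a=f'(u),\qquad\mu(0,\cdot)=v^0.
\end{equation}
We say that \eqref{cl} is \emph{differentiable} at $u^0$ in the direction
$v^0$ if $\mu_\eps$ converges in the sense of distributions as
$\eps\downarrow0$. This asks very little: the limit is one-sided, it need
not be linear in $v^0$, and no meaning of the product $a\mu$ is imposed.

For $N=1$ and $f''>0$, the coefficient satisfies the one-sided Lipschitz
condition (OSLC)
\begin{equation}\label{oslc}
 \langle a(t,y)-a(t,x),y-x\rangle\le\alpha(t)|y-x|^2.
\end{equation}
When $\alpha$ is integrable, Bouchut and James \cite{BJ} proved that
\eqref{lin} has a unique duality solution, which is weakly stable with
respect to the coefficient. They deduced in \cite{BJd} that this solution is
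the derivative of $u$. Finer one-dimensional calculi, based on shifts of the
shocks, are due to Bressan and Marson \cite{BM}, Bressan and Guerra
\cite{BGu} and Ulbrich \cite{U}. They are basic tools in the optimal control
of conservation laws.

Linearization was one of the motivations of Bouchut, James and Mancini
\cite{BJM} for extending the duality theory to $N\ge2$. They treated the
backward conservative and the forward nonconservative problems, and left
open the weak stability of the forward conservative one. Under \eqref{oslc}
this last problem is now understood through the Filippov flow, see Poupaud
and Rascle \cite{PR}, Bianchini and Gloyer \cite{BGl}, and Lions and Seeger
\cite{LS}. However, as observed in \cite{BJM}, the OSLC forces the jumps of
$a$ to be normal to the jump set, and $f'(u)$ has no reason to behave in
this way. The theories of DiPerna and Lions \cite{DPL}, Ambrosio \cite{A},
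and Bianchini and Bonicatto \cite{BB} concern densities, and do not cover
measures carried by shocks. For convex Hamilton--Jacobi equations,
differentiability holds in every dimension even though the OSLC may fail,
see Esteve-Yag\"ue and Zuazua \cite{EZ}. For \eqref{cl} with $N\ge2$, a
sensitivity calculus has been developed by Lecaros and Zuazua \cite{LZ} and
recently by Dre{\ss}en, Herty, Kolb and M\"uller \cite{DHKM}, for solutions
with regular shocks that do not interact. To our knowledge, it was not known
whether \eqref{cl} is differentiable in general.

We show that it is not. Assume only that
\begin{equation}\label{multi}
 f''(k_0)\mbox{ and }f'''(k_0)\mbox{ are linearly independent for some }
 k_0\in\R,
\end{equation}
as is the case for the Burgers flux $(u^2/2,u^3/3)$. Then differentiability
fails at some arbitrarily small $C_c^\infty$ perturbation of the constant
$k_0$, in a nonnegative $C_c^\infty$ direction (Theorem~\ref{main}). It
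follows that on an interval where $f''\ne0$, equation \eqref{cl} is
differentiable at all data if and only if $f''$ has a constant direction,
that is, if and only if it is a family of one-dimensional equations
(Theorem~\ref{iff}). The stability part of the one-dimensional theory fails
as well. Under \eqref{multi}, the derivative in a fixed smooth direction is
discontinuous at data made of two strictly admissible planar shocks, for an
open set of orientations of these shocks (Theorem~\ref{unstable}).

The mechanism has three parts, none of which exists for $N=1$. First, the
mass of $\mu_\eps$ slides along shocks, and a triple junction can collect
all of it into a bump of size $\sqrt\eps$ on a single shock. Second, two
smooth shock curves can merge into a Lipschitz curve whose slope oscillates
near one point. Third, the interaction of two shocks can emit a rarefaction
fan, and the mass passed from one shock to the fan depends on the slope of
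the other. We make the bump meet the oscillating curve at its singular
point. The fan then records the slope of that curve at scale $\sqrt\eps$,
and this slope has no limit. Besides Kruzhkov's theory we use the
compactness theorem of Lions, Perthame and Tadmor \cite{LPT}. The
description of two-valued solutions by Lipschitz fronts, and the idea that a
perturbed shock relaxes to such a front, are due to Serre \cite{S}.

Section~\ref{tools} fixes the comparison tools and normalizes the flux. The
oscillating front, the bump and the fan are studied in
Sections~\ref{merging}, \ref{trap} and \ref{fan}, and they are combined in
Section~\ref{nondiff}. Section~\ref{instab} deals with instability. The
Appendix shows how curved shocks are produced from smooth data.

\section{Comparison tools and normalization of the flux}\label{tools}

We gather here the facts on entropy solutions that are needed below, and
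choose coordinates adapted to two particular shocks.

Under \eqref{multi}, take linear forms $L_1,L_2$ on $\R^N$ with
$L_i(f^{(j+1)}(k_0))=(j+1)!\,\delta_{ij}$ for $i,j=1,2$. For $\eta>0$,
\begin{equation}\label{reduce}
 k_0+\eta\,u\Bigl(t,\ \eta^{-1}L_1(x-tf'(k_0)),\
 \eta^{-2}L_2(x-tf'(k_0))\Bigr)
\end{equation}
is an entropy solution of \eqref{cl} whenever $u$ is an entropy solution for
the planar flux with components
$\eta^{-1-i}L_i\bigl(f(k_0+\eta k)-f(k_0)-\eta kf'(k_0)\bigr)$.
As $\eta\to0$ this flux tends to $(k^2,k^3)$. In all the constructions we
therefore assume that
\begin{equation}\label{model}
 N=2,\qquad f(0)=0,\qquad
 \|f-(k^2,k^3)\|_{C^3([0,1])}\mbox{ is small},
\end{equation}
and solutions take values in $[0,1]$. We write
\[
 z=(t,x)\in\R^3,\qquad F(k)=(k,f(k)),\qquad A(k)=F'(k),\qquad b=\tfrac1{10}.
\]
By \eqref{model}, $f_1''>0$ and $\omega=f_2''/f_1''$ is strictly increasing.
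A nonzero linear form thus vanishes on $A(k)$ for at most two values of $k$.
By \cite{LPT}, every sequence of entropy solutions with values in $[0,1]$ is
then relatively compact in $L^1_{loc}$.

A function $u$ is a \emph{subsolution} if
$\diver_z[\one_{u>k}(F(u)-F(k))]\le0$ for all $k$, and a
\emph{supersolution} if $\diver_z[\one_{u<k}(F(k)-F(u))]\le0$ for all $k$.
Entropy solutions are both. All those considered here are continuous in time
with values in $L^1_{loc}$. Let $\mathcal C$ be the convex cone generated by
$A([0,1])$, let $B_\rho$ be the ball of radius $\rho$ about $0\in\R^3$, and
set
\[
 \D_\rho=B_\rho-\mathcal C.
\]
The section of a set $E\subset\R^3$ at time $t$ is denoted by $E(t)$. If $u$
is a subsolution and $v$ a supersolution in $\D_\rho$, then
\begin{equation}\label{comp}
 t\longmapsto\int_{\D_\rho(t)}(u-v)_+\,dx\quad\mbox{is nonincreasing}.
\end{equation}
Indeed, Kruzhkov's doubling of variables gives
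$\diver_z[\one_{u>v}(F(u)-F(v))]\le0$. This field takes values in
$\mathcal C$, and it suffices to test with nonincreasing functions of the
distance to $-\mathcal C$. The same holds in the whole space.

For a Lipschitz function $\Theta$ on $\R^3$, we call
$R(k)=\nabla\Theta\cdot F(k)$ its \emph{normal flux}. Suppose that $u$ jumps
across $\{\Theta=0\}$ from $p$ on the negative side to $p'>p$ on the
positive side. On this surface the definitions reduce to
\begin{equation}\label{jump}
 R(p')=\min_{[p,p']}R\ \mbox{ (subsolution)},\qquad
 R(p)=\min_{[p,p']}R\ \mbox{ (supersolution)}.
\end{equation}
In particular the jump is an admissible shock if $R(p)=R(p')$ and $R$ is
concave in between. Since all fluxes are bounded, a smooth curve in $\R^3$
does not contribute to the entropy inequalities.

\begin{Lm}[Adapted coordinates]\label{coord}
For $q\in\{b,1\}$ there are $m_q\in(0,q)$ and linear coordinates
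$(t,X_q,Y_q)$ on $\R^3$ in which the flux $(G_q,H_q)=(X_q(F),Y_q(F))$
satisfies, on $[0,q]$,
\begin{equation}\label{GH}
 \begin{gathered}
 G_q(0)=G_q(q)=0,\qquad G_q''>0,\\
 H_q(0)=H_q(m_q)=H_q(q)=0,\qquad (k-m_q)H_q''(k)>0\mbox{ for }k\ne m_q.
 \end{gathered}
\end{equation}
Put $P_s=-G_1+sH_1$ and $Q_r=-G_b+rH_b$. There are $c_0,\theta>0$,
$\kappa\in(0,1)$ and $k_*\in(b,1)$ such that, for $0\le s\le1$ and
$|r|\le\theta$:

\noindent(i) $P_s>0$ on $(0,1)$, $P_1'(1)=0$, and $P_s'(1)<0$ if $s<1$;

\noindent(ii) $Q_r''<0$ on $[0,b]$, and $P_s'+Q_r'\ge c_0$ on $[0,1]$;

\noindent(iii) if $s\ge1-\kappa$ and $k\in[k_*,1]$, then $Q_r'(k)>0$,
$P_s''(k)>0$, and the function
\begin{equation}\label{R}
 R=P_s-\frac{P_s'(k)}{Q_r'(k)}\,Q_r
\end{equation}
satisfies $R''(k)>0$ and $R(k)=\min_{[b,1]}R$.
\end{Lm}

\begin{proof}
Let $\xi_i=x_i-tf_i(q)/q$. For the flux $(k^2,k^3)$ we have
$(\xi_2-\omega(m)\xi_1)(F(m))=m(m-q)(q-2m)$. Under \eqref{model} the
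left-hand side therefore has a zero $m_q$ close to $q/2$. Let $Y_q$ be a
positive multiple of $\xi_2-\omega(m_q)\xi_1$. Take $X_1=\xi_1$ when $q=1$,
and $X_b=8b\,\xi_1-2\xi_2$ when $q=b$. Then $H_q''$ has the sign of
$\omega(k)-\omega(m_q)$, which gives the second line of \eqref{GH}. We
normalize $Y_1$ by $H_1'(1)=G_1'(1)$, so that $P_1'(1)=0$. For the flux
$(k^2,k^3)$ one finds
\begin{gather*}
 P_0=k(1-k),\qquad P_1=2k(1-k)^2,\qquad Q_0=2k(k-b)(k-3b),\\
 P_0'+Q_0'=6(k-0.3)^2+0.52,\qquad P_1'+Q_0'=12(k-0.4)^2+0.14,
\end{gather*}
and $Q_0''\le-4b$ on $[0,b]$, $Q_0'(1)>0$. These strict inequalities persist
under \eqref{model} and for small $r$. The quotient $P_1(k)/(k(1-k)^2)$ is a
third divided difference of $P_1$, so it stays close to $2$. As
$P_s=(1-s)P_0+sP_1$, this proves \eqref{GH}, (i) and (ii).

When $(s,k)\to(1,1)$, the function $R$ tends to $P_1$ in $C^2$, uniformly in
$r$. Now $P_1$ is uniformly convex on some interval $[k',1]$ and has a
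positive minimum on $[b,k']$, while $R'(k)=0$ and $R(k)\to0$. This gives
(iii).
\end{proof}

Note that in case (iii) we have $P_s'(k)<0$ for $k<1$, by (i).

\section{Merging shocks, a front without tangent}\label{merging}

We now describe an explicit family of solutions in which two shocks merge.
We work in the coordinates of Lemma~\ref{coord} and omit the index $q$. Set
$\lambda_+=-G(m)/m$ and $\lambda_-=-G(m)/(q-m)$, which are positive. For a
bounded nondecreasing function $T$ and a function $g$, let
\[
 \phi_\pm(t,Y)=g(Y)\pm\lambda_\pm(T(Y)-t)_+,\qquad
 M[T,g]=m\,\one_{X<\phi_+}+(q-m)\,\one_{X<\phi_-}.
\]
Thus the states $q,m,0$ follow each other from left to right, and at height
$Y$ the two fronts meet at time $T(Y)$ at the place $g(Y)$.

\begin{Lm}\label{M}
$M[T,g]$ is an entropy solution if $q=b$ and $|g'|\le\theta$. It is also one
if $q=1$, $0\le g'\le1$, and both functions $\lambda_\pm T\pm g$ are
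nondecreasing.
\end{Lm}

\begin{proof}
By approximation we may assume that $T$ and $g$ are smooth. The merged front
has normal flux $-G+g'H$, which vanishes at $0$ and $q$ and is positive in
between. The two other fronts have normal fluxes
\[
 R_\pm(k)=\mp\lambda_\pm k-G(k)+(g'\pm\lambda_\pm T')H(k).
\]
We have $R_+(0)=R_+(m)$ and $R_-(m)=R_-(q)$. In both cases of the statement,
$R_+$ is concave on $[0,m]$ and $R_-$ is concave on $[m,q]$, by
Lemma~\ref{coord}.
\end{proof}

\begin{Lm}\label{smooth}
In either case of Lemma~\ref{M}, assume that $T\ge1$, that $T$ and $g$ are
constant near $+\infty$ and near $-\infty$, that $\lambda_\pm T\pm g$ are
nondecreasing, and that the two fronts of $M[T,g]$ at $t=0$ are $C^\infty$
curves. Then for every $\delta>0$ there is an entropy solution with values
in $[0,q]$ and with $C^\infty$ datum at $t=0$, which differs from $M[T,g]$
only for $t\le\delta$ and within distance $\delta$ of these curves.
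\end{Lm}

\begin{proof}
The two curves are at a positive distance from each other. Their normals
$\nu$, oriented towards the larger state, lie in the quadrants $\nu_1\le0$,
$\pm\nu_2\ge0$. Each curve is thus a smooth Lipschitz graph over a diagonal.
By \eqref{GH}, $\nu_1G''+\nu_2H''<0$ strictly between its two states. Apply
Lemma~\ref{formation} near each curve, taking for $\Theta$ the signed height
above the graph.
\end{proof}

\begin{Prop}[Oscillating front]\label{wiggle}
Let $q=1$. There is an entropy solution $U^1$ with $C^\infty$ datum and
values in $[0,1]$, which vanishes for $X>C$ and equals $\one_{X<g(Y)}$ for
$t\ge C$. Here $C$ is a constant, $g(0)=0$, $0\le g'\le1$, and
\begin{equation}\label{gprime}
 g'(Y)=1-\kappa\sin^2\bigl(\log\log(1/|Y|)\bigr)
 \quad\mbox{for small }Y\ne0.
\end{equation}
\end{Prop}

\begin{proof}
Take such a $g$, with $g'$ compactly supported and smooth away from $0$.
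Take $T\ge1$ continuous and smooth away from $0$, with $T'$ compactly
supported, $\lambda_\pm T'\ge g'$, and
\[
 T(Y)=T(0)+\frac{\sgn Y}{\log(1/|Y|)}\quad\mbox{for small }Y\ne0.
\]
This is possible because the last function has derivative tending to
$+\infty$ at $0$. Near $Y=0$ use the parameter $r=T(Y)-T(0)$. Then
$Y=\sgn(r)e^{-1/|r|}$ and
\[
 \frac d{dr}\,g(Y)=\bigl(1-\kappa\sin^2\log|r|\bigr)\,r^{-2}e^{-1/|r|}.
\]
Both are $C^\infty$ functions of $r$, flat at $0$. Hence the initial fronts
$r\mapsto(g(Y)\pm\lambda_\pm(T(0)+r),Y)$ are regular $C^\infty$ curves, and
Lemma~\ref{smooth} applies.
\end{proof}

\section{Concentration at a triple junction}\label{trap}

Our next goal is to turn a smooth perturbation of size $\eps$ into a bump of
size $\sqrt\eps$ on a straight shock. Here $q=b$, the index is again
omitted, and integrals are taken with respect to $dX\,dY$. For a function
$\beta$ we write
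\begin{equation}\label{scale}
 \beta_\eps(Y)=\sqrt\eps\,\beta(Y/\sqrt\eps).
\end{equation}

\begin{Prop}[Point mass on a shock]\label{bump}
There are an entropy solution $U^b$ with $C^\infty$ datum, equal to
$b\one_{X<0}$ for $t\ge6$, and a nonnegative $v^0\in C_c^\infty(\R^2)$, with
the following properties. For small $\eps\ge0$, the solution $U^b_\eps$ with
datum $U^b(0)+\eps v^0$ takes values in $[0,b]$ and vanishes for $X>C$.
Every sequence $\eps\downarrow0$ has a subsequence along which, for $t\ge6$,
\begin{equation}\label{sandwich}
 \int\bigl(U^b_\eps(t)-b\one_{X<\beta^+_\eps(Y)}\bigr)_+
 +\int\bigl(b\one_{X<\beta^-_\eps(Y)}-U^b_\eps(t)\bigr)_+=o(\eps),
\end{equation}
where $\beta^\pm$ are nonnegative, integrable, $\theta$-Lipschitz, and not
identically zero.
\end{Prop}

\begin{proof}
\emph{Step 1: construction.} Since $H'(b)>0$, we can fix $k_1\in(m,b)$ with
$H'>0$ on $[k_1,b]$. The function $H(k)/(k-m)$ is continuous and negative on
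$[m,b)$, and $G(b)>G(m)$. Hence, for a large $\Lambda$ and some $c,C>0$,
\begin{align}
 G(k)-G(m)+\Lambda H(k)&\le C(k-k_1)_+&&\mbox{on }[m,b],\label{L1}\\
 G(m)-G(k)+\Lambda H(k)&\le-c(k-m)&&\mbox{on }[m,b],\label{L2}\\
 \Lambda H(k)&\le-c(k-m)&&\mbox{on }[m,k_1].\label{L3}
\end{align}
Choose $T$ nondecreasing and constant near $\pm\infty$, with $1\le T\le6$,
$T(0-)=2$ and $T(0+)=5$, such that its graph completed by the vertical
segment is a $C^\infty$ curve. For $3\le t\le4$ and
$|X|<\min\lambda_\pm$, the solution $M[T,0]$ coincides with the stationary
entropy solution
\[
 u_*=m\,\one_{Y>0}+b\,\one_{Y<0,\,X<0}.
\]
Let $v\ge0$ be smooth, of integral $1$, with compact support in
\[
 \{Y>0,\ X+\Lambda Y<0,\ |X|+|Y|<\rho_0\},
\]
where $\rho_0$ is small. Put $v^0=v(\cdot+3(G'(m),H'(m)))$. We have
$H'(m)<0$ and $-\lambda_+<G'(m)<\lambda_-$. The support of $v^0$, moved with
velocity $(G'(m),H'(m))$, therefore stays in the interior of $\{M[T,0]=m\}$
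for $0\le t\le3$. Let $U^b$ be given by Lemma~\ref{smooth}, with $\delta$ so
small that the same is true for $U^b$.

For small $\eps$ the datum of $U_\eps^b$ lies between $0$ and
$b\one_{X<C}$, hence so does $U_\eps^b$. Up to $t=3$ the perturbation is a
classical wave on the constant state $m$. At that time it has the same
support as $v$, integral $\eps$, and values in $[0,C\eps]$.

Set $\tau=(1+\Lambda)\rho_0/c$, and take $t=3$ as the new origin of time. If
$\rho_0$ is small, then $2\tau\le1$, and by finite speed of propagation
$\pi=U^b_\eps-U^b$ is supported in a fixed compact part of the strip
$|X|<\min\lambda_\pm$ for $0\le t\le2\tau$. On this time interval
$w=u_*+\pi$ is an entropy solution, $u_*\le w\le b$, and
\[
 \int\pi=\eps,\qquad\partial_t\pi+\diver j=0,\qquad
 j=(G,H)(w)-(G,H)(u_*).
\]
In the quadrant $\{X<0,Y<0\}$ we have $w=b$, so $\pi$ and $j$ vanish there.
Below, $\ell=\sqrt\eps$, and the constants do not depend on $\eps$.

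\emph{Step 2: large values above the junction.} The datum of $w$ is at most
$b\one_{Y<0}+(m+C\eps)\one_{Y>0}$. This is an admissible planar shock, of
speed $O(\eps)$. Thus there is $h=C_1\eps$ such that
\begin{equation}\label{layer}
 w\le m+C\eps<k_1\quad\mbox{for }Y>h.
\end{equation}
The function $w_1=(w-k_1)_+$ satisfies
$\partial_tw_1+\diver(\alpha w_1)\le0$, where $\alpha$ takes values in the
convex hull of $(G',H')([k_1,b])$. So $\alpha_2\ge1/L$ and
$\alpha_1\le L\alpha_2$ for some $L>0$. We test this inequality with
$\chi(X-LY)\zeta(Y)$. Here $\chi$ is nondecreasing, equal to $0$ below
$L\ell$ and to $1$ above $2L\ell$, and $\zeta$ is the tent function
supported in $[-\ell,h]$ with $\zeta(0)=1$. On the support of the test
function we have $X\ge0$, hence $w_1\le\pi$, and $w_1=0$ there at $t=0$. The
term containing $\chi'$ is nonpositive, so
\[
 \frac1h\int_0^{2\tau}\!\!\int_{0<Y<h}\chi w_1
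 \le\frac C\ell\int_0^{2\tau}\!\!\int\pi\le C\ell.
\]
The part of $\{0<Y<h,\ X+\Lambda Y>0\}$ where $\chi\ne1$ has area at most
$Ch\ell$. Together with \eqref{layer} this yields
\begin{equation}\label{high}
 \int_0^{2\tau}\!\!\int_{Y>0,\ X+\Lambda Y>0}w_1\le C\eps^{3/2}.
\end{equation}

\emph{Step 3: the mass does not move past the junction.} Let
$\Psi=(X+\Lambda Y_+)_++\theta Y_-$, where $Y_-=\max(-Y,0)$. Initially
$\Psi\pi=0$. In $\{Y>0,\ X+\Lambda Y>0\}$ we have
$\nabla\Psi\cdot j\le Cw_1$ by \eqref{L1}. In $\{X>0,Y<0\}$ we have
$\nabla\Psi\cdot j=-Q_\theta(w)\le-w(b-w)/C$ by Lemma~\ref{coord}(ii).
Elsewhere $\nabla\Psi\cdot j=0$. By \eqref{high},
\begin{equation}\label{moment}
 \sup_{0\le t\le2\tau}\int\Psi\pi+\int_0^{2\tau}\!\!\int_{Y<0}w(b-w)
 \le C\eps^{3/2}.
\end{equation}

\emph{Step 4: the mass reaches the junction.} Let $\Phi=X_-+\Lambda Y_+$.
Where $\Phi>\Lambda h$ we have $\nabla\Phi\cdot j\le-c\pi$. For $X<0<Y$ this
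is \eqref{L2}. For $X>0$ and $Y>h$ it follows from \eqref{L3} and
\eqref{layer}. In the rest of that set, $\pi$ and $j$ vanish. Consequently
\[
 \int\bigl(\Phi-\Lambda h-c(\tau-t)_+\bigr)_+\,\pi
\]
is nonincreasing, and it is zero at $t=0$ by the choice of $\tau$. For
$t\ge\tau$, the function $\pi$ is thus supported in $\{\Phi\le\Lambda h\}$.
On that set $|X|+|Y|\le C(\Psi+h)$, so \eqref{moment} gives
\begin{equation}\label{tight}
 \int(|X|+|Y|)\,\pi\le C\eps^{3/2},\qquad\tau\le t\le2\tau.
\end{equation}

\emph{Step 5: shape of the bump.} By \eqref{moment} there is an interval
$[t_\eps,t_\eps+\ell]\subset[\tau,2\tau]$ over which
$\iint_{Y<0}w(b-w)\le C\ell\eps^{3/2}$. Consider the entropy solutions
\[
 W_\eps(t,X,Y)=w(t_\eps+\ell t,\ell X,\ell Y),\qquad0<t<1.
\]
At each time $W_\eps-u_*$ is nonnegative, has integral $1$, and has bounded
first moment by \eqref{tight}. By compactness, along a subsequence
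$W_\eps-u_*\to W-u_*$ in $L^1((0,1)\times\R^2)$, where $W$ is an entropy
solution. By Step~4, $W=m$ for $Y>0$. For $Y<0$ we have $W\in\{0,b\}$,
because $\iint_{Y<0}W_\eps(b-W_\eps)\le C\ell$. The flux of $W$ vanishes in
this half-plane, so $W$ is independent of time, and the entropy inequalities
there become
\[
 -\bigl(G(k)\partial_X+H(k)\partial_Y\bigr)\one_{W=b}\le0,\qquad0<k<b.
\]
Since $G<0$ and $H$ takes both signs, $W$ is nonincreasing there in a cone
of directions containing $(1,0)$ in its interior. Therefore
$W=b\one_{X<\beta(Y)}$ for $Y<0$, where $\beta\ge0$ is Lipschitz on
$(-\infty,0)$, say with constant $L'$, and $b\int\beta=1$. Extend $\beta$ by
zero to $Y\ge0$. Returning to the original variables, we have found times
$t'_\eps\in[3,4]$ such that
\begin{equation}\label{near}
 \|U^b_\eps(t'_\eps)-M[T,\beta_\eps](t'_\eps)\|_{L^1}=o(\eps).
\end{equation}

\emph{Step 6: conclusion.} Let $\beta^-$ be any nonzero $\theta$-Lipschitz
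function with $0\le\beta^-\le\beta$, and let
\[
 \beta^+(Y)=\sup_{Y'<0}\bigl(\beta(Y')-\theta|Y-Y'|\bigr)_+ .
\]
This is a $\theta$-Lipschitz majorant of the bounded function $\beta$. If
$\beta^+(Y)>p>0$, then $\beta>p$ on an interval $(Y'-d,Y')$ with
$d>\theta|Y-Y'|/L'$. The maximal function of $\one_{\beta>p}$ at $Y$ is then
bounded below by a positive constant. The Hardy--Littlewood inequality gives
$|\{\beta^+>p\}|\le C|\{\beta>p\}|$, so $\beta^+$ is integrable. Finally
\[
 M[T,\beta_\eps^-]\le M[T,\beta_\eps]\le M[T,\beta_\eps^+],
\]
and the outer terms are entropy solutions by Lemma~\ref{M}. Thus
\eqref{near} and the comparison principle imply \eqref{sandwich}.
\end{proof}

\section{Interaction of two shocks, the emitted fan}\label{fan}

In this section a shock between $0$ and $1$ meets a shock between $0$ and
$b$ near $z=0$. We do not determine the whole outgoing solution. Its level
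sets above $k_*$ can however be computed exactly, even when the fronts are
merely Lipschitz.

Let $\hat g$ satisfy $\hat g(0)=0$, $0\le\hat g'\le1$, and
$\hat g'\ge1-\kappa$ on some interval $[-d,d]$. Let $g$ be the Lipschitz
function equal to $\hat g$ on $[-d,d]$ and of slope $1$ elsewhere. Let
$\beta$ be $\theta$-Lipschitz, and put
\[
 \hat\Theta=\hat g(Y_1)-X_1,\qquad\Theta=g(Y_1)-X_1,\qquad
 \Xi=\beta(Y_b)-X_b.
\]
The normal fluxes are $P_{\hat g'}$, $P_{g'}$ and $Q_{\beta'}$. For
$k\in[k_*,1]$, $\Xi$ increases at a uniform rate along $A(k)$. So the line
$z+\R A(k)$ meets $\{\Xi=0\}$ at a single point $z-\lambda A(k)$, and we set
\[
 \Theta_k(z)=\Theta(z-\lambda A(k)).
\]
For smooth $g$ and $\beta$, implicit differentiation gives
\begin{equation}\label{Thetak}
 \nabla\Theta_k\cdot F=R,\qquad\partial_k\Theta_k=-\lambda R''(k),
\end{equation}
where $R$ is the function \eqref{R}, with the slopes $s=g'$ and $r=\beta'$
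taken at that point. Hence $\partial_k\Theta_k\le-c\,\Xi$ on $\{\Xi>0\}$,
with $c>0$ depending only on $f$. By approximation this inequality also
holds for Lipschitz $g$ and $\beta$. There is thus a unique locally
Lipschitz function $V:\{\Xi>0\}\to[k_*,1]$ such that
\begin{equation}\label{V}
 V(z)>k\iff\Theta_k(z)>0,\qquad k_*\le k<1.
\end{equation}

\begin{Prop}[Outer part of the fan]\label{outer}
Let $\rho>0$ be small, depending only on $f$ and $d$, and let
$|\beta(0)|\le\rho$. Let $u[\beta]$ be an entropy solution for $t\ge-1/2$,
with values in $[0,1]$, which at $t=-1/2$ equals
\[
 u_{in}=\one_{\hat\Theta>0}+b\,\one_{\Xi>0}\quad\mbox{on }\D_\rho(-1/2).
\]
Then $\max(u[\beta],k_*)=V$ in $B_\rho\cap\{\Xi>0\}$.
\end{Prop}

\begin{proof}
By Lemma~\ref{coord}(ii), $\hat\Theta+\Xi\le C\rho+c_0t$ on $\D_\rho$. Hence
$\hat\Theta+\Xi\le-\rho$ on $\D_\rho\cap\{t\le-C_1\rho\}$, for some $C_1$.
The two shocks are separated in this set, so $u_{in}$ is an entropy solution
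there, with values in $[0,1]$. By \eqref{comp} it coincides with $u[\beta]$
for $-1/2\le t\le-C_1\rho$. The rest of $\D_\rho$ lies in a ball
$B_{C_2\rho}$, in which $\hat\Theta=\Theta$ if $\rho$ is small. We may
therefore start at $t=-C_1\rho$ and replace $\hat\Theta$ by $\Theta$. We may
also assume that $g$ and $\beta$ are smooth. Indeed, under mollification the
solutions converge by \eqref{comp}, and the functions $V$ converge locally
uniformly on $\{\Xi>0\}$ because $\partial_k\Theta_k\le-c\,\Xi$.

Define $\underline u=\overline u=\one_{\Theta>0}$ on $\{\Xi<0\}$, and on
$\{\Xi>0\}$ let
\[
 \underline u=\begin{cases}V&\mbox{if }\Theta_{k_*}>0,\\
 b&\mbox{otherwise,}\end{cases}\qquad
 \overline u=\begin{cases}V&\mbox{if }\Theta+\Xi>0,\\
 b&\mbox{otherwise.}\end{cases}
\]
Each $\Theta_k$ is constant along $A(k)$, so $A(V)\cdot\nabla V=0$ and $V$
is a locally Lipschitz solution. Both functions equal $1$ near
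$\{\Xi=0,\Theta>0\}$. They have admissible shocks on $\{\Xi=0,\Theta<0\}$
and on $\{\Theta=0,\Xi<0\}$, and $\{\Theta=\Xi=0\}$ is a smooth curve. The
remaining jump of $\underline u$ goes from $b$ to $k_*$. By \eqref{Thetak}
and Lemma~\ref{coord}(iii), its normal flux is minimal at $k_*$. The
remaining jump of $\overline u$ has the increasing normal flux
$P_{g'}+Q_{\beta'}$. According to \eqref{jump}, $\underline u$ is a
subsolution and $\overline u$ is a supersolution.

Since $\Theta+\Xi$ increases along $A(k_*)$, we have
$\Theta_{k_*}\le\Theta+\Xi$ on $\{\Xi>0\}$. It follows that
$\underline u=\overline u=u_{in}$ where $\Theta+\Xi<0$, and that
$\max(\underline u,k_*)=\max(\overline u,k_*)=V$ on $\{\Xi>0\}$. By
\eqref{comp}, $\underline u\le u[\beta]\le\overline u$ in $B_\rho$, which
proves the claim.
\end{proof}

We can now measure the effect on the fan of a displacement of the small
shock. The line $\{X_b=Y_b=0\}$ is spanned by $F(b)$, and
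$\nabla\Theta\cdot F(b)=P_{g'}(b)$ has a positive lower bound. So the
surface $\{\Theta=0\}$ has a Lipschitz parametrization $y(X,Y)$ by the
values $(X,Y)$ of $(X_b,Y_b)$. We denote by $x_k(t,y)$ the position at time
$t$ of the line $y+\R A(k)$.

\begin{Prop}[Transfer formula]\label{transfer}
Let $\beta^0\le\beta$ both satisfy the assumptions of
Proposition~\ref{outer}. Let $\Xi^0,V^0$ correspond to $\beta^0$, and let
$\F$ be the open set $B_\rho\cap\{\Xi^0>0,\ V^0>k_*\}$. There is $J>0$,
depending only on $f$, such that for $\varphi\in C_c(\F(t))$
\begin{multline}\label{mass}
 \int\varphi\,\bigl(u[\beta]-u[\beta^0]\bigr)(t)\,dx\\
 =J\int_\R\int_{\beta^0(Y)}^{\beta(Y)}\int_{k_*}^1
 \frac{|P_s'(k)|}{P_s(b)}\,\varphi(x_k(t,y))\,dk\,dX\,dY,
\end{multline}
where $y=y(X,Y)$ and $s=g'(Y_1(y))$.
\end{Prop}

\begin{proof}
On $\F$ we have $\Xi\ge\Xi^0>0$ and $u[\beta]\ge u[\beta^0]=V^0>k_*$. Hence
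$u[\beta]=V$ there, and
\[
 u[\beta]-u[\beta^0]=\int_{k_*}^1\one_{V^0\le k<V}\,dk.
\]
Fix $k\in(k_*,1)$. Along $A(k)$, $\Xi$ increases and $\Theta$ decreases,
both at a uniform rate. Let $y$ be the point where $z+\R A(k)$ meets
$\{\Theta=0\}$. Then $\Theta_k(z)>0$ if and only if $\Xi(y)>0$. By
\eqref{V}, the condition $V^0(z)\le k<V(z)$ therefore means that
$\beta^0(Y)\le X<\beta(Y)$ for $y=y(X,Y)$.

It remains to change variables by the Lipschitz bijection
$(X,Y)\mapsto x_k(t,y(X,Y))$. Its Jacobian is $|n\cdot A(k)|$, where
$n=\partial_Xy\times\partial_Yy$ is parallel to $\nabla\Theta$. In the same
way, $|n\cdot F(b)|/b$ is the Jacobian of the projection along $F(b)$, which
is an affine function of $(X,Y)$. So $J=|n\cdot F(b)|$ is a constant, and
$|n\cdot A(k)|=J|P_s'(k)|/P_s(b)$.
\end{proof}

\section{Nondifferentiability}\label{nondiff}

The three constructions can now be combined. The statements of this section
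refer to the original flux, in any dimension.

\begin{Th}[Nonexistence of the derivative]\label{main}
Assume \eqref{multi}. There are $u^0\in k_0+C_c^\infty(\R^N)$, a nonnegative
$v^0\in C_c^\infty(\R^N)$ and $\varphi\in C_c^\infty((0,\infty)\times\R^N)$
such that
\begin{equation}\label{gap}
 \liminf_{\eps\downarrow0}\iint\varphi\,\frac{u_\eps-u}\eps\,dx\,dt<
 \limsup_{\eps\downarrow0}\iint\varphi\,\frac{u_\eps-u}\eps\,dx\,dt.
\end{equation}
The same strict inequality holds without the time integration, for every $t$
in some open interval. The function $u^0-k_0$ can be taken arbitrarily small
in any prescribed $C^j$ norm.
\end{Th}

\begin{Th}[Fluxes that can be linearized]\label{iff}
Let $f''\ne0$ on an open interval $I$. The following are equivalent.

\noindent(i) Equation \eqref{cl} is differentiable at every measurable $u^0$
with values in a compact subset of $I$, in every direction
$v^0\in L^1\cap L^\infty$.

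\noindent(ii) The same holds for smooth $u^0$ that are constant outside a
compact set, and for $v^0\in C_c^\infty$.

\noindent(iii) On $I$ one has $f(k)=\phi(k)e+ke'+e''$, with $\phi$ scalar
and $e,e',e''\in\R^N$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{main}]
We first work under \eqref{model}, with initial time $t=-1$.

\emph{Step 1: the data.} Take $U^1$ from Proposition~\ref{wiggle} and
$U^b_\eps$ from Proposition~\ref{bump}. Evaluate each of them at
$((t+1)/\delta,X_q/\delta,Y_q/\delta)$, with $q=1$ and $q=b$ respectively,
and keep the same names. Fix $\delta$ so small that they vanish for
$X_q>c_0/10$, and that the conclusions of both propositions hold at
$t=-1/2$. This dilation preserves the form of \eqref{sandwich}. It replaces
the front of $U^1$ by a function $\hat g$ as in Section~\ref{fan}, with
\begin{equation}\label{slope}
 \hat g'(Y)=1-\kappa\sin^2\bigl(\log\log(\delta/|Y|)\bigr),\qquad0<|Y|\le d.
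\end{equation}
Since $P_0'+Q_0'\ge c_0$, we have $X_1+X_b\ge c_0|t|$ on $-\mathcal C$. Fix
$\rho$ as in Proposition~\ref{outer}, so small that $X_1+X_b>c_0/4$ on
$\D_\rho\cap\{t\le-1/2\}$. Near each point of the half-space
$\mathcal H=\{X_1+X_b>c_0/5\}$, one of $U^1$ and $U^b_\eps$ vanishes. Their
sum is thus an entropy solution in $\mathcal H$, with values in $[0,1]$.
Take $\chi\in C_c^\infty(\mathcal H(-1))$ with $0\le\chi\le1$ and $\chi=1$
on $\D_\rho(-1)$. We define the data of the theorem by
\[
 u^0+\eps v^0=\chi\,(U^1+U^b_\eps)(-1,\cdot),
\]
the right-hand side being affine in $\eps$. Both functions are in
$C_c^\infty$, and $v^0\ge0$. By \eqref{comp}, $u_\eps=U^1+U^b_\eps$ in
$\D_\rho$ up to $t=-1/2$. Hence $u=u[0]$ in $B_\rho$. Along the subsequences
of Proposition~\ref{bump}, \eqref{sandwich} and \eqref{comp} give, uniformly
in $t$,
\begin{equation}\label{sand2}
 \int_{B_\rho(t)}\bigl(u_\eps-u[\beta_\eps^+]\bigr)_+
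 +\bigl(u[\beta^-_\eps]-u_\eps\bigr)_+\,dx=o(\eps).
\end{equation}

\emph{Step 2: two sequences.} Consider the two sequences $\eps\downarrow0$
along which $\log\log(1/\sqrt\eps)$ runs through the positive multiples of
$\pi$, respectively the odd positive multiples of $\pi/2$. By \eqref{slope},
\begin{equation}\label{limslope}
 g'(\sqrt\eps\,Y)\to s\quad\mbox{locally uniformly in }Y\ne0,
\end{equation}
with $s=1$ for the first sequence and $s=1-\kappa$ for the second.

Let $\beta\ge0$ be integrable and $\theta$-Lipschitz. Let $\F$ correspond to
$\beta^0=0$, and let $0\le\varphi\in C_c^\infty(\F)$. Apply \eqref{mass} to
$\beta_\eps$, and dilate $(X,Y)$ by the factor $\sqrt\eps$. By
\eqref{limslope}, $y(\sqrt\eps X,\sqrt\eps Y)/\sqrt\eps$ converges to the
linear parametrization of the plane $\{X_1=sY_1\}$. The form $Y_1$ is
nonzero almost everywhere on that plane. So the slope appearing in
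\eqref{mass} tends to $s$ for almost every $(X,Y)$, while $y\to0$. Dominated
convergence gives, boundedly in $t$,
\begin{equation}\label{limit}
 \frac1\eps\int\varphi\,\bigl(u[\beta_\eps]-u[0]\bigr)(t)\,dx
 \longrightarrow\frac{J\int\beta}{P_s(b)}\,I_s(t),
\end{equation}
where
\[
 I_s(t)=\int_{k_*}^1|P_s'(k)|\,\varphi(tA(k))\,dk.
\]
Extract from each sequence a subsequence as in Proposition~\ref{bump}. Use
\eqref{sand2} and \eqref{limit}, with $\beta^+$ along the first subsequence
and with $\beta^-$ along the second. We obtain constants $C_+,c_->0$,
independent of $\varphi$ and $t$, such that
\begin{equation}\label{two}
 \begin{aligned}
 \limsup\int\varphi\mu_\eps(t)\,dx&\le C_+I_1(t)
 &&\mbox{along the first subsequence},\\
 \liminf\int\varphi\mu_\eps(t)\,dx&\ge c_-I_{1-\kappa}(t)
 &&\mbox{along the second}.
 \end{aligned}
\end{equation}
These inequalities can also be integrated in time.

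\emph{Step 3: the test function.} For small $t_0>0$ the point $t_0A(1)$
belongs to $\F$, since $\Xi^0=t_0Q_0'(1)>0$ and $V^0=1$ there. By
Lemma~\ref{coord}(i), $P_1'(1)=0\ne P'_{1-\kappa}(1)$. Thus
$C_+|P_1'(k)|<c_-|P'_{1-\kappa}(k)|$ for $k$ close to $1$. Choose $\varphi$
positive at $t_0A(1)$ and supported close to this point. As $f'$ is
injective, only such $k$ contribute to $I_s$. Hence
$C_+I_1(t)\le c_-I_{1-\kappa}(t)$ for all $t$, with strict inequality near
$t_0$. With \eqref{two}, this proves \eqref{gap} and its fixed-time version.

\emph{Step 4: general flux.} Shift the initial time to $0$ and apply
\eqref{reduce}. If $N>2$, multiply $\varphi$ by a nonnegative bump function
of the remaining variables, and cut off $u^0-k_0$ and $v^0$ outside the
domain of dependence of its support. The amplitude $\eta$ is arbitrarily
small. The dilation $u(t/\lambda,x/\lambda)$, with $\lambda$ large, then
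makes any finite number of derivatives small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Clearly (i) implies (ii). If (ii) holds, Theorem~\ref{main} shows that
$f'''$ is parallel to $f''$ throughout $I$. Then $f''/|f''|$ is constant,
which is (iii).

That (iii) implies (i) is the one-dimensional theory, and we recall an
argument. After a linear change of variables, \eqref{cl} becomes
$\partial_tu+\partial_{x_1}\phi(u)=0$ with $\phi''>0$, and it is solved line
by line. We may modify $\phi$ outside the range of the solutions so that it
is uniformly convex. On a fixed line, let $\mathcal U$ and $\mathcal V$ be
primitives of $u^0$ and $v^0$, with $\mathcal V(-\infty)=0$. By the
Lax--Oleinik formula, $u_\eps$ is the $x_1$-derivative of
\[
 \min_{y\in\R}\Bigl[\mathcal U(y)+\eps\mathcal V(y)
 +t\phi^*\Bigl(\frac{x_1-y}t\Bigr)\Bigr].
\]
This is concave in $\eps$. Its difference quotients therefore converge
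pointwise, and they are bounded by the $L^1$ norm of $v^0$ on the line. They
converge in $L^1_{loc}$ of all the variables, so $\mu_\eps$ converges in the
sense of distributions.
\end{proof}

\begin{Rmk}
In Theorem~\ref{main}, the coefficients $a_\eps$ of \eqref{secant} are
bounded in $L^\infty\cap BV_{loc}$ and converge to $f'(u)$ strongly in
$L^1_{loc}$. The solutions $\mu_\eps$ are nonnegative bounded functions with
the same smooth datum. So no notion of solution to \eqref{lin} which accepts
such functions can be both unique and weakly stable in a class of
coefficients containing those generated by \eqref{cl}.
\end{Rmk}

\section{Failure of weak stability}\label{instab}

The map $\eps\mapsto\iint\varphi u_\eps$ is Lipschitz, hence differentiable
almost everywhere. In this sense the data of Theorem~\ref{main} are
necessarily exceptional. We show here that the stability of the derivative
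already fails at very ordinary data. For fixed $t$, $\varphi$ and $v^0$,
write
\[
 D(u^0)=\lim_{\eps\downarrow0}\int\varphi\,\mu_\eps(t)\,dx
\]
whenever the limit exists.

\begin{Th}[Discontinuity of the derivative]\label{unstable}
Assume \eqref{multi}. There are $t>0$, $\varphi,v^0\in C_c^\infty(\R^N)$,
and data $u^0,u^0_n$, equal to $k_0$ outside a fixed compact set and with
bounded sup norm and total variation, such that $u_n^0-u^0\to0$ in $L^1$,
the derivatives $D(u^0)$ and $D(u_n^0)$ exist, and
\[
 \lim_{n\to\infty}D(u^0_n)\ne D(u^0).
\]
In the domain of dependence of the support of $\varphi$, the datum $u^0$
consists of three constant states separated by two planar shocks. These
satisfy the Lax and Oleinik inequalities strictly, and in the variables
\eqref{reduce} their orientations can be chosen freely in an open set.
\end{Th}

\begin{proof}
As before it suffices to work under \eqref{model}, with initial time $-1$.
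Fix $s_0\in(1-\kappa,1)$ and $|r_0|<\theta$. Let $e$ span the intersection
of the planes $\{X_1=s_0Y_1\}$ and $\{X_b=r_0Y_b\}$. The first plane
contains $F(1)$ but not $F(b)$. The second contains $F(b)$ but not $F(1)$,
because $Q_{r_0}(1)>0$ by Lemma~\ref{coord}(ii). So $e,F(1),F(b)$ are
independent. For a small fixed $\eta>0$, let
\[
 \gamma_n(\ell)=\ell e+\frac\eta n\sin(n\ell)\bigl(F(1)+F(b)\bigr),\qquad
 \gamma_\infty(\ell)=\ell e.
\]
The cylinders $\gamma_n+\R F(1)$ and $\gamma_n+\R F(b)$ are smooth graphs
$X_1=g_n(Y_1)$ and $X_b=\beta_n(Y_b)$ through the origin. Their slopes lie
in compact subsets of $(1-\kappa,1)$ and $(-\theta,\theta)$, and they
converge uniformly to the two planes. Fix a small $\rho$, and consider only
large $n$ or $n=\infty$. Let $u_n^0$ be the corresponding function $u_{in}$
at $t=-1$, multiplied by a fixed cutoff which equals $1$ on $\D_\rho(-1)$
and is supported where $\Theta+\Xi<0$. Put $u^0=u^0_\infty$.

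The point $z_0=-3F(b)/(4b)$ lies in $-\mathcal C$, and on the small shock at
time $-3/4$. Let $v\ge0$ be smooth, constant along $A(0)$, positive at
$z_0$, and supported in a thin tube around $z_0+\R A(0)$. Set
$v^0=v(-1,\cdot)$. Since $Q'_{r_0}(0)>0$, the tube crosses the small shock
strictly between the times $-1$ and $-1/2$. Since $P'_{s_0}(0)>0$, it stays
away from the large shock until then.

Let $w_\eps=\eps v+O(\eps^2)$ be the classical solution with datum
$\eps v^0$. The perturbed small shock is the surface formed by the integral
curves of $F(b)-F(w_\eps)$ issued from the initial front. Indeed this
surface satisfies the Rankine--Hugoniot relation between $w_\eps$ and $b$.
For fixed $n$ it is $O(\eps)$-close in $C^1$ to the unperturbed one, so its
normal flux is concave on $[0,b]$. Along these curves the derivative of
$X_b-\beta_n(Y_b)$ is $Q_{\beta_n'}(w_\eps)\ge0$. At $t=-1/2$ the wave has
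been absorbed, and the front is the graph of
\[
 \beta_n(Y)+\eps\,Q'_{\beta_n'(Y)}(0)\,\bar v+O(\eps^2),\qquad
 \bar v(z)=\int_\R v(z+\lambda F(b))\,d\lambda,
\]
where $\bar v$ is evaluated on the line $\{X_b=\beta_n(Y),\,Y_b=Y\}$. The
displacement is nonnegative and supported in a fixed bounded set. By
Proposition~\ref{transfer}, for $\varphi$ supported in $\F(t)$ the
derivative exists and equals
\[
 D(u_n^0)=J\iint Q'_{\beta_n'}(0)\,
 \frac{|P'_{g_n'}(k)|}{P_{g_n'}(b)}\,\bar v(\gamma_n)\,
 \varphi(x_k(t,\gamma_n))\,|Y_b(\dot\gamma_n)|\,dk\,d\ell.
\]
The product
\[
 Q'_{\beta_n'}(0)\,Y_b(\dot\gamma_n)
 =X_b(\dot\gamma_n)Y_b(A(0))-Y_b(\dot\gamma_n)X_b(A(0))
\]
is a constant multiple of $\det(\dot\gamma_n,F(b),A(0))$. Moreover
\[
 \frac{P'_{g_n'}(k)}{P_{g_n'}(b)}
 =\frac{\det(\dot\gamma_n,F(1),A(k))}{\det(\dot\gamma_n,F(1),F(b))},
\]
and the last denominator does not depend on $n$ or $\ell$. Put
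$\Delta(k)=\det(F(b),F(1),A(k))$. Compared with the case $n=\infty$, these
two quantities are multiplied by $1+\eta\alpha_0\cos n\ell$ and
$1+\eta\alpha(k)\cos n\ell$, where
\[
 \alpha_0=\frac{-\Delta(0)}{\det(e,F(b),A(0))},\qquad
 \alpha(k)=\frac{\Delta(k)}{\det(e,F(1),A(k))}.
\]
The other factors converge uniformly. If $E(\ell,k)$ denotes the integrand
for $n=\infty$, we obtain
\[
 D(u_n^0)-D(u^0)\longrightarrow
 \frac{J\eta^2}2\iint\alpha_0\,\alpha(k)\,E(\ell,k)\,dk\,d\ell.
\]
For the flux $(k^2,k^3)$, $\Delta$ is a nonzero multiple of the derivative
of $k(k-b)(k-1)$. So under \eqref{model} it does not vanish at $0$ or near
$1$. Take $t>0$ small, and take $\varphi\ge0$ positive at $tf'(1)$ and
supported close to this point. Its support lies in $\F(t)$ for all large
$n$. Then $E$ is nonnegative and not identically zero. It vanishes unless
$k$ is close to $1$, because $V^0=k$ at the point
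$(t,x_k(t,\ell e))$ of $\F$. The limit is therefore not zero.
\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\setcounter{Th}{0}
\setcounter{equation}{0}

The following lemma, used in Section~\ref{merging}, produces a prescribed
curved shock exactly, in a short time, from a smooth datum.

\begin{Lm}[Shock formation]\label{formation}
Let $p<p'$ and $\sigma_0=(f(p')-f(p))/(p'-p)$. Let
$\Theta\in C^\infty(\R^2)$ have its gradient in a compact set of vectors
$\nu$ such that $\nu\cdot f''<0$ on $(p,p')$. For every $\delta>0$ there is
an entropy solution with values in $[p,p']$ and with $C^\infty$ datum, which
coincides with
\[
 p+(p'-p)\,\one_{\Theta(x-t\sigma_0)>0}
\]
outside the set $\{t\le\delta,\ |\Theta(x)|\le\delta\}$.
\end{Lm}

\begin{proof}
Let $K\in C^\infty(\R)$ equal $p$ for $r\le-1$ and $p'$ for $r\ge1$, with
$K'>0$ on $(-1,1)$. Let $\sigma(r)$ be the mean value of $f'$ between
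$K(-r)$ and $K(r)$, which is a smooth even function. Set
\[
 Z(r)=2\sigma_0+\int_1^r2r'\sigma(r')\,dr',\qquad
 \Gamma(t,r)=Z(r)+(t-1-r^2)f'(K(r)),
\]
for $0\le t\le1+r^2$. The function $Z$ is even, and $Z(r)=(1+r^2)\sigma_0$
for $|r|\ge1$. We have
\[
 \partial_r\Gamma=2r\bigl(\sigma(r)-f'(K(r))\bigr)
 -(1+r^2-t)f''(K(r))K'(r).
\]
Since $\nu\cdot f'$ is strictly decreasing, $\nu\cdot\partial_r\Gamma>0$
except at $(t,r)=(1,0)$, and $\nu\cdot\partial_r\Gamma\ge c|r|$ for
$|r|\ge1$. On $\{r^2\ge t-1\}$, the function
$r\mapsto\Theta(x-\Gamma(t,r))$ thus decreases from $+\infty$ to $-\infty$.
It is strictly decreasing on each component, and it takes the same value at
$r=\pm\sqrt{t-1}$ when $t\ge1$. Away from the surface
\[
 \Sigma=\{t\ge1,\ \Theta(x-Z(\sqrt{t-1}))=0\}
\]
it has a unique zero $r(t,x)$, which is smooth by the implicit function
theorem.

The function $u=K(r(t,x))$ is constant along lines of velocity $f'(u)$, so
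it is a classical solution outside $\Sigma$. On $\Sigma$ its traces are
$K(\pm\sqrt{t-1})$, the larger one on the positive side. The front moves
with velocity $\sigma(\sqrt{t-1})$, which is the Rankine--Hugoniot relation,
and its normal flux is concave. Hence $u$ is an entropy solution. It equals
the prescribed shock for $t\ge2$. It also does for $t\le2$ and
$|\Theta(x)|>C$, where $C$ depends only on $f$, $K$ and the compact set. To
conclude, apply this construction to $\Theta(\delta'\,\cdot)/\delta'$ with
$\delta'$ small, and take $u(t/\delta',x/\delta')$.
\end{proof}

\end{document}
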